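\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\vps}{\varepsilon}
\newcommand{\lap}{\lessapprox}
\newcommand{\one}{{\bf 1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\title{On domains whose Dirichlet eigenfunctions all localise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
For every $m\ge2$ we construct bounded, connected, open sets in $\R^m$ with simple Dirichlet spectrum for which (i) the entire sequence of eigenfunctions localises in $L^2$, with no exceptional subsequence, or (ii) a subsequence of density one localises at a polynomial rate. The sets are cubes from which a set of Hausdorff dimension $m-2$ has been removed in an arbitrarily thin boundary layer.
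\end{abstract}
\begin{center}\textbf{Keywords}: Dirichlet eigenfunction, high-frequency localisation, participation ratio, perforated domain.
\end{center}

\section{Introduction\label{sec1}}

This paper is concerned with the proportion of the eigenfunctions of a drum that its shape can localise. Let $\Om\subset\R^m$, $m\ge2$, be open, bounded and connected. We write $\lambda_1(\Om)\le\lambda_2(\Om)\le\dots$ for the Dirichlet eigenvalues of $-\Delta$, $(u_{k,\Om})$ for a corresponding orthonormal basis of real eigenfunctions, $|\cdot|$ for Lebesgue measure, and $\|\cdot\|_p$ for the $L^p$ norm. The following is the notion used by van den Berg and Bucur \cite{vdBB}, in the case of a fixed set.

\begin{definition}\label{def1}
A sequence $(f_k)$ of unit vectors in $L^2(\Om)$ localises in $L^2$ if there are measurable sets $A_k\subset\Om$ with $|A_k|\to0$ and $\int_{A_k}f_k^2\to1$.
\end{definition}

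By \cite[Lemma 3]{vdBDPDBG} this is equivalent to $\|f_k\|_1\to0$. We only need the sufficiency of this condition, which is seen by taking $A_k=\{|f_k|>\|f_k\|_1^{-1/2}\}$.

In \cite{vdBB} and \cite{vdBDPDBG} the index $k$ is fixed and the domain degenerates. The physical question behind the subject concerns a single domain. It goes back to the work of Sapoval, Gobron and Margolina \cite{SGM} on fractal drums, and asks to what extent an irregular boundary can play the part of disorder and confine the modes. The landscape function of Filoche and Mayboroda \cite{FM} explains confinement at low frequencies, but its constraint weakens as the frequency grows. See \cite{JS} for Neumann conditions, and \cite{GN} for a survey.

At high frequency, Nguyen and Grebenkov \cite{NG} proved localisation of subsequences for discs, balls and ellipses, showed that it is absent for most boxes, and asked how large the class of domains with localised modes is. The classical examples are exceptional modes: in a disc a localising subsequence has density zero. The bouncing ball modes of \cite{Ha} and \cite{LZ} concentrate on a null set of phase space. Larger families are known when high multiplicities allow a choice of basis, as on the sphere \cite{Han}, or when unique continuation fails, as on some fractals \cite{BK}. To our knowledge, no bounded Euclidean domain with simple spectrum was known in which even a positive proportion of the eigenfunctions localise. There is reason to doubt that one exists. By the local Weyl law most Dirichlet eigenfunctions have almost no mass near the boundary, however irregular it is, so they would have to localise in empty space.

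The main result of this paper, Theorem \ref{main}, is that \emph{all} eigenfunctions can localise. For every $m\ge2$ and $\delta>0$ there is a connected open set $\Om$ with simple Dirichlet spectrum such that
\begin{equation}\label{e1}
(0,1)^m\subset\Om\subset(0,1+\delta)^m,\qquad \lim_{k\to\infty}\|u_{k,\Om}\|_1=0.
\end{equation}
In particular $u_{k,\Om}\to0$ in measure and, by H\"older's inequality, $\|u_{k,\Om}\|_p\to\infty$ for every $p>2$. The set removed from a cube to obtain $\Om$ has Hausdorff dimension $m-2$. This cannot be lowered, since sets of smaller dimension are polar. We do not know whether a Lipschitz domain, or a simply connected planar domain, can have the same property.

The construction uses nonnegative potentials, which are replaced by holes as it proceeds. In Section \ref{sec2} we design a boundary layer which arranges most of a one-dimensional spectrum in commensurable arithmetic progressions. In $m$ dimensions most rays then close up, and the eigenvalues form large clusters. In Section \ref{sec3} a second, weaker potential splits the clusters in such a way that most eigenfunctions lie on thin beams. In Section \ref{sec4} each of the remaining eigenfunctions is made to resonate with small cavities, which draw off almost all of its mass.

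Several classical ideas are used: Abel inversion of the period function \cite[\S12]{LL}, Langer's turning point approximation \cite[Chapter 11]{O}, Weinstein's averaging over clusters \cite{W}, the comparison of a quasimode count with Weyl's law \cite{L}, and the replacement of a potential by holes \cite{CM}, \cite{DMM}. The sharing of mass between two tuned, weakly coupled regions is the mechanism of $\kappa$-localisation in \cite[Section 2]{vdBB}. Here it is applied to many eigenvalues at once, and iterated.

\medskip\noindent{\bf Notation.} Put $c=10^{-4}/m$, and let $\vps>0$ be small. Constants $C$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $m$ and $\vps$. When working at a large energy $E$ we put
\[
q=E^c,
\]
and write $a\lap b$ if $a\le CE^{C'\vps}b$ with $C'$ depending on $m$ only. We write $a\approx b$ if $a\lap b\lap a$. The number $\vps=\vps(m)$ is fixed so small that each of the finitely many factors $E^{C'\vps}$ below is less than $q^{1/1000}$.

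\section{A potential with piecewise arithmetic spectrum\label{sec2}}

Let $j_0=j_0(m)$ be large. For $j\ge j_0$ divide
\[
[2^j(1+2^{-\vps j}),\,2^{j+1}(1-2^{-\vps j})]
\]
into $\lceil2^{3cj/2}\rceil$ equal intervals, the \emph{blocks of generation $j$}. In statements about such a block $B$ we take $E=2^j$, so that $|B|\asymp Eq^{-3/2}$. The centre of $B$ is $\mu_B$. Its \emph{core} is the concentric interval of length $(1-E^{-\vps})|B|$.

We attach to each block a number $t_B\in[0,E^{0.48}]$ such that
\begin{equation}\label{sidon}
\Big|\sum_{i=1}^m t_{B_i}-\sum_{i=1}^m t_{B_i'}\Big|\ge2^{0.46j}
\end{equation}
whenever all $2m$ blocks have generation at least $j$, and $(B_i')$ is not a permutation of $(B_i)$. This is done block by block in increasing order. There are at most $Cq^{3/2}$ earlier blocks, so the values of $t_B$ to be avoided have measure at most $Cq^{3m}E^{0.46}<E^{0.48}$.

A \emph{family of wells} is a finite set $\mathcal G$ of integers $j\ge j_0$, called levels, together with lengths $d_j>0$ such that $L:=1+\sum d_j\le2$. Fix a smooth $\chi:\R\to[0,1]$ which vanishes near $0$ and equals $1$ outside $(-1,1)$. Given a diffeomorphism $X:[0,\infty)\to[0,1)$ with inverse $Y$, put $\chi_j(x)=\chi(2^{4\vps j}(x-X(2^j)))$. We define a smooth function $V\ge0$ on $[0,L)$ by cutting the graph of $Y\prod_{j\in\mathcal G}\chi_j$ at each point $X(2^j)$, $j\in\mathcal G$, and inserting there an interval of length $d_j$ on which $V=0$. Let
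\[
z(\mu)=\min\{x:V(x)=\mu\},\qquad S(\mu)=\int_0^{z(\mu)}\sqrt{\mu-V}.
\]
All estimates below are uniform in the family of wells.

\begin{lemma}\label{lem1}
For every family of wells, $X$ can be chosen so that the following hold.
\begin{enumerate}
\item[\textup{(i)}] $X'(v)\asymp(1+v)^{-1-\vps}$, and $|V^{(r)}|\lap Eq^3$ on $[0,z(4E)]$ for $r\le3$.
\item[\textup{(ii)}] On the core of a block $B$ of generation $j$,
\begin{equation}\label{affine}
S(\mu)=\pi\Big(\frac{\mu-o_B}{s_B}-\frac14\Big),
\end{equation}
where $s_B\asymp E^{1/2}$ is a multiple of $2^{\lfloor(1/2-c)j\rfloor}$, and $o_B\in t_B+s_B\Z$. The blocks of generation $j$ with a given value of $s_B$ have total length at most $CE/q$.
\item[\textup{(iii)}] Adding a well at a level $j$ above all existing levels does not change $V$ on $[0,z(2^{j-1})]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $X=X_0+\sum_BX_B$, where $X_0(v)=1-(1+v)^{-\vps}$ and $X_B$ vanishes to the left of $B$. Suppose that the terms of generation less than $j$ have been defined. They determine $X$ on $[0,2^j(1+2^{-\vps j})]$, and we assume that $\frac12\le X'/X_0'\le2$ there. Then $Y=2^i(1+O(2^{-3\vps i}))$ on $\{\chi_i<1\}$ for $i\le j$. For $\mu$ in the blocks of generation $j$ put
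\[
S_0(\mu)=\int_0^\mu\sqrt{\mu-v}\,X_0'(v)\,dv+\sum_{i\in\mathcal G,\,i\le j}\Big(d_i\sqrt\mu+\int_{\{\chi_i<1\}}\big(\sqrt{\mu-\chi_iY}-\sqrt{\mu-Y}\big)\Big).
\]
Let $1\le r\le4$. Splitting the first integral smoothly near $v=E/2$ shows that its $r$-th derivative is $(1+O(E^{-\vps}))(\sqrt\mu)^{(r)}$. The $r$-th derivative of the last integral is $O(2^{-4\vps i+i-j}E^{1/2-r})$ if $i<j$, and $O(E^{-4\vps+(1-\vps)(1/2-r)})$ if $i=j$. Hence, for large $j_0$,
\begin{equation}\label{S0}
S_0'\asymp E^{-1/2},\qquad -S_0''\asymp E^{-3/2},\qquad |S_0^{(r)}|\lap E^{1/2-r}.
\end{equation}

Let $s_B$ be a multiple of $2^{\lfloor(1/2-c)j\rfloor}$ nearest to $\pi/S_0'(\mu_B)$. The last assertion in (ii) follows from \eqref{S0}. Choose $o_B\in t_B+s_B\Z$ so that the right-hand side $\ell_B$ of \eqref{affine} is within $\pi$ of $S_0$ at $\mu_B$. Let $S_B$ be the product of $\ell_B-S_0$ with a cut-off function which is supported in $B$, equals $1$ on the core, and has $r$-th derivative $\lap|B|^{-r}$. Then $|S_B^{(r)}|\lap E^{-1/2}q^{-1}|B|^{1-r}$ for $0\le r\le4$. Define
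\[
X_B(v)=\frac2\pi\int_0^v\frac{S_B'(\mu)}{\sqrt{v-\mu}}\,d\mu.
\]
By Fubini's theorem $\int_0^\mu\sqrt{\mu-v}\,X_B'(v)\,dv=S_B(\mu)$ for all $\mu$. So $S=S_0+S_B$ on $B$, which gives \eqref{affine}.

Placing the derivatives on $S_B$ when $v$ is near $B$, and on the kernel otherwise, we find for $0\le r\le3$ that
\[
|X_B^{(r)}(v)|\lap E^{-1/2}q^{-1}|B|^{1/2-r}\big(1+|v-\mu_B|/|B|\big)^{-3/2-r}.
\]
Summing over all blocks gives $|(X-X_0)^{(r)}(v)|\lap E^{-r}q^{3r/2-7/4}$ for $v\asymp E$. For $r=1$ this is $o(X_0'(v))$, which closes the induction. For $r=0$ it shows that $X(\infty)=1$. The chain rule gives $|Y^{(r)}|\lap Eq^{11/4}$ for $r\le3$ where $Y\le8E$, and (i) follows. Assertion (iii) is clear from the order of the construction.
\end{proof}

Let $\Sigma$ be the set of those points of $t_B+s_B\Z$ which lie in the core of $B$ at distance at least $s_B$ from its ends, where $B$ runs over all blocks. For $\mu$ in the core of $B$ and $x\le z(\mu)$ put
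\[
\Theta_\mu(x)=\int_0^x\sqrt{\mu-V},\qquad \theta_\mu(x)=\frac{s_B}2\int_0^x\frac1{\sqrt{\mu-V}}.
\]
By \eqref{affine}, $\theta_\mu(z(\mu))=\pi$. We set $\theta_\mu=\pi$ to the right of $z(\mu)$.

\begin{lemma}\label{lem2}
For $\mu\in\Sigma\cap B$ there is a smooth real function $\phi_\mu$, with compact support in $[0,z(2E))$ and with $\phi_\mu(0)=0$, such that $\|\phi_\mu\|_2=1+O(E^{-1/30})$ and
\begin{equation}\label{quasi}
\|-\phi_\mu''+(V-\mu)\phi_\mu\|_2\le Cq^7,\qquad \|\phi_\mu\|_\infty+E^{-1/2}\|\phi_\mu'\|_\infty\lap E^{1/12}.
\end{equation}
If also $\mu+ls_B\in\Sigma\cap B$ and $|l|\le q^{11}$, then
\begin{equation}\label{wkb}
\phi_{\mu+ls_B}=(2\theta_\mu'/\pi)^{1/2}\sin(\Theta_\mu+l\theta_\mu)+O(E^{-1/4})\quad\textup{on }[0,z(\mu)-E^{-1/10}],
\end{equation}
and the $L^2$ norm of $\phi_{\mu+ls_B}$ outside this interval is $\lap E^{-1/40}$.
\end{lemma}

\begin{proof}
The zeros $a_n$ of the Airy function satisfy $\frac23|a_n|^{3/2}=\pi(n-\frac14)+O(1/n)$. By \eqref{affine} there is $\mu^*=\mu+O(1)$ with $S(\mu^*)=\frac23|a_n|^{3/2}$ for some $n$. Let $z=z(\mu^*)$. On $[0,z+E^{-4\vps}]$ write $V-\mu^*=E(x-z)b(x)$. Since the blocks keep away from the powers of $2$, Lemma \ref{lem1}(i) gives $b\approx1$ and $|b'|+|b''|\lap q^3$. The function
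\[
\zeta(x)=E^{1/3}(x-z)\Big(\frac32\int_0^1\sqrt{t\,b(z+t(x-z))}\,dt\Big)^{2/3}
\]
satisfies $\zeta\zeta'^2=V-\mu^*$ and $\zeta(0)=a_n$. Hence $\zeta'\approx E^{1/3}$, and the function $\varrho=\zeta'^{1/2}(\zeta'^{-1/2})''$ satisfies $|\varrho|\lap q^6$. Now $\phi=\pm(s_B/\zeta')^{1/2}\textup{Ai}(\zeta)$ solves $\phi''=(V-\mu^*+\varrho)\phi$. We obtain $\phi_\mu$ by cutting $\phi$ off between $z+\frac12E^{-4\vps}$ and $z+E^{-4\vps}$, where it is smaller than any power of $E$.

For $t\to+\infty$ we have
\[
\textup{Ai}(-t)=\pi^{-1/2}t^{-1/4}\big(\sin(\tfrac23t^{3/2}+\tfrac\pi4)+O(t^{-3/2})\big),\qquad \textup{Ai}'(-t)=O(t^{1/4}).
\]
This gives \eqref{quasi}, the $L^2$ bound on $\{x>z-2E^{-1/10}\}$ and, with the right sign, \eqref{wkb} for $l=0$. On the interval in \eqref{wkb} we have $E^{9/10}\lap\mu-V$. Passing from $\mu$ to $\mu+ls_B$ changes the amplitude by a relative amount $\lap q^{11}E^{-2/5}$, and
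\[
|\Theta_{\mu+ls_B}-\Theta_\mu-l\theta_\mu|\le Cl^2s_B^2\int_0^x(\mu-V)^{-3/2}\lap q^{22}E^{-9/20}.
\]
The turning point moves by $o(E^{-1/10})$. This proves the assertions for general $l$. Finally $\pi-\theta_\mu(z(\mu)-E^{-1/10})\lap E^{-1/20}$. The estimate for $\|\phi_\mu\|_2$ follows from \eqref{wkb} on integrating $\theta_\mu'\cos2\Theta_\mu$ by parts.
\end{proof}

\section{Localisation of most eigenfunctions along thin beams\label{sec3}}

Put $D=(0,L)^m$ and $Z(v)=(0,z(v))^m$. We write $x=(x',x'')\in\R^2\times\R^{m-2}$. Let $\mathcal J=\{j_0,j_1,\dots\}$, where $j_{i+1}=\lceil1.01j_i\rceil$, and define
\[
W(x)=\sum_{j\in\mathcal J}w_je^{-\tau_jx_1}\one_{J_j}(x_2),\qquad J_j=[z(2^j),z(2^j)+\rho_j],
\]
with $w_j=2^{0.44j}$, $\tau_j=2^{2cj/3}$ and $\rho_j=2^{-2cj}$.

Let $\mathcal C\subset[0,1]\times\{0\}\subset\R^2$ be the symmetric Cantor set whose $n$-th stage consists of $2^n$ intervals of length $e^{-n^2}$. It has box dimension zero. It has positive logarithmic capacity, because $\sum n^22^{-n}<\infty$.

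\begin{definition}\label{def2}
A configuration consists of a family of wells, a compact set $K\subset D$ covered by finitely many sets $(y_i+r_i\mathcal C)\times\R^{m-2}$ with $r_i\le\frac12$, and a function $U\in L^\infty(D)$ such that
\[
Q:=V(x_1)+\dots+V(x_m)+W+U\ge0.
\]
Its weight is $\sum_i1/\log(1/r_i)$. Its operator is $H=-\Delta+Q$ on $D\setminus K$, with Dirichlet boundary conditions.
\end{definition}

The set $D\setminus K$ is connected, as $K$ has dimension at most $m-2$. If $(\lambda_k,u_k)$ are orthonormal eigenpairs of $H$, extended by zero, then domination by the free heat kernel gives
\begin{equation}\label{heat}
\sum_ke^{-\lambda_k/\La}u_k(x)^2\le(\La/4\pi)^{m/2},\qquad\La>0.
\end{equation}

\begin{theorem}\label{the1}
There are $C$ and $\La_*$, depending on $m$ only, with the following property. If $\La\ge\La_*$, the weight is at most $(\log\La)^3$, and $|U|\le\La^{1/4}$ on $Z(\La^2)$, then
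\[
\sum_{\lambda_k\le\La}\Big(\int_{Z(\La^{1/4})}|u_k|\Big)^2\le C\La^{(m-\vps)/2}.
\]
\end{theorem}

\begin{proof}
We work at energy $\La$, so that $q=\La^c$. Put $M=Z(\La^{1/4})$, $N=\lfloor q\rfloor$ and $R=q^{10}$.

\medskip\noindent{\bf Step 1.} We define wave packets which nearly exhaust \eqref{heat} on $M$.

Let $\Sigma_\La$ be the part of $\Sigma$ in the generations with $\La^{1-\vps}\le2^j\le\La^{1+\vps}$. It has $\lap\La^{1/2}$ points, and they are $\gtrapprox\La^{1/2}$ apart. By \eqref{quasi}, $|\langle\phi_\mu,\phi_{\mu'}\rangle|\lap q^7/|\mu-\mu'|$. Hence the Gram matrix of $(\phi_\mu)_{\mu\in\Sigma_\La}$ is within $C\La^{-1/40}$ of the identity in operator norm. We call a family with this property almost orthonormal.

The numbers $s_B$ in these generations are multiples of a single power of two, $s_0\approx\La^{1/2}/q$. For a pair of blocks $(B_1,B_2)$ put $s_i=s_{B_i}$, and let $p_1,p_2$ be the coprime positive integers with $p_1s_1=p_2s_2$. At most $Cn^2/G$ pairs of integers in $[1,n]$ have greatest common divisor above $G$. By Lemma \ref{lem1}(ii), each value of $s_B/s_0\approx q$ belongs to $\lap\La^{1/2}/q$ points of $\Sigma_\La$. We take $G=\La^{C'\vps}$ with $C'=C'(m)$ large, and discard the pairs of blocks with $\gcd(s_1/s_0,s_2/s_0)>G$. This removes at most $C\La^{1-\vps}$ points of $\Sigma_\La^2$. For the remaining pairs
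\[
p_1\approx p_2\approx q.
\]

In each remaining $B_1\times B_2$ we group the points of $\Sigma_\La^2$ into disjoint strings
\[
(\mu_1+rp_1s_1,\ \mu_2-rp_2s_2),\qquad 0\le r<N,
\]
subject to $\mu_i+ls_i\in\Sigma\cap B_i$ for $|l|\le2R$. This can be done leaving out $\lap q^{13}\La^{1/2}$ points in all. An index $\alpha=(\alpha',\alpha'')$ consists of a pair $\alpha'$, made of a string and a number $\psi\in\frac{2\pi}N\{0,\dots,N-1\}$, and of $\alpha''=(\mu_3,\dots,\mu_m)\in\Sigma_\La^{m-2}$. Put
\[
g_\alpha=N^{-1/2}\sum_{r=0}^{N-1}e^{-ir\psi}\phi_{\mu_1+rp_1s_1}(x_1)\,\phi_{\mu_2-rp_2s_2}(x_2)\,\Phi_{\alpha''}(x''),
\]
where $\Phi_{\alpha''}=\prod_{i\ge3}\phi_{\mu_i}(x_i)$. All terms of $g_\alpha$ have the same energy $e_\alpha=\mu_1+\dots+\mu_m$. The $g_\alpha$ are almost orthonormal, and there are $\lap\La^{m/2}$ of them.

On $[0,z(\La^{1/4})]$ we have
\begin{equation}\label{lin}
\theta_\mu'=\frac{s_B}{2\sqrt\mu}\big(1+O(\La^{-1/2})\big).
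\end{equation}
So by \eqref{wkb} the mean of $\phi_\mu^2$ over this interval is $s_B/(2\pi\sqrt\mu)+O(\La^{-1/5})$. The cores omit a proportion $O(\La^{-\vps/2})$ of each generation. Comparison with $\int_0^\infty e^{-\mu/\La}(2\pi\sqrt\mu)^{-1}d\mu=(\La/4\pi)^{1/2}$, together with Parseval's identity in $\psi$, now gives
\begin{equation}\label{mass}
\sum_\alpha e^{-e_\alpha/\La}\int_M|g_\alpha|^2\ge|M|(\La/4\pi)^{m/2}-C\La^{(m-\vps)/2}.
\end{equation}

\medskip\noindent{\bf Step 2.} We compute the effect of $W$ on $g_\alpha$.

Let $j$ be the largest element of $\mathcal J$ not exceeding the generation of $B_2$, and drop the index from $w_j,\tau_j,\rho_j,J_j$. Since $\La^{0.99}\le2^j\lap\La$,
\[
\La^{0.435}\le w\lap\La^{0.44},\qquad q^{0.66}\le\tau\lap q^{2/3},\qquad q^{-2}\lap\rho\le q^{-1.98}.
\]
The later terms of $W$ vanish on the supports of all functions in this step. The earlier terms add up to at most $Cw^{1/1.01}\le wq^{-5}$.

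Write $\theta_i=\theta_{\mu_i}$ and $\tau'=2\tau\sqrt{\mu_1}/s_1\asymp\tau$, and let
\[
f(\theta)=\sum_{n\in\Z}e^{-\tau'|\theta+2\pi n|},\qquad\textup{so that}\qquad\hat f(l)=\frac{\tau'}{\pi(\tau'^2+l^2)}.
\]
As $V\le C$ on $[0,\frac12]$, we have $|e^{-\tau x}-f(\theta_1(x))|\lap\La^{-1}$ for all $x$. Let $h$ be the even $2\pi$-periodic function with $h\circ\theta_2=\one_J$. On $[0,\max J]$ we have $\mu_2-V\approx\La$. Thus $\theta_2'\approx1$ there, and $|\hat h(l)|\lap\rho$.

Both $f$ and $h$ have variation $O(1)$ over a period. Their Fourier sums of order $R$ therefore have $L^2$ error $O(R^{-1/2})$, and coefficients of total modulus $O(\log R)$. For an even function $a$,
\[
\sum_{|l|\le R}\hat a(l)\sin(\Theta+l\theta)=\sin\Theta\sum_{|l|\le R}\hat a(l)e^{il\theta}.
\]
We apply this and Lemma \ref{lem2} to each of the $N$ terms of $g_\alpha$. Up to an error $O(wq^{-9/2})$ in $L^2$, the function $Wg_\alpha$ equals
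\begin{equation}\label{Wg}
\frac w{\sqrt N}\sum_{r=0}^{N-1}\sum_{|l_1|,|l_2|\le R}e^{-ir\psi}\hat f(l_1)\hat h(l_2)\,\phi_{\mu_1+(l_1+rp_1)s_1}\,\phi_{\mu_2+(l_2-rp_2)s_2}\,\Phi_{\alpha''}.
\end{equation}

Consider first the terms with $l_1s_1+l_2s_2=0$, that is, $(l_1,l_2)=(np_1,-np_2)$. Shifting the string by $n$ steps turns $g_\alpha$ into $e^{in\psi}g_\alpha+O(\sqrt{|n|/N})$. These terms therefore add up to $\sigma(\psi)g_\alpha$, with an $L^2$ error $\lap w\rho\tau q^{-5/2}$, where
\[
\sigma(\psi)=w\sum_{n\in\Z}\hat f(np_1)\hat h(np_2)e^{in\psi}=\frac w{2\pi}\sum_\pm\int_JF(\psi\pm p_2\theta_2(x))\,\theta_2'(x)\,dx.
\]
Here $F$ is the $2\pi$-periodic function given by
\[
F(\psi)=\frac{\cosh\beta(\pi-\psi)}{p_1\sinh\pi\beta}\quad(0\le\psi\le2\pi),\qquad\beta=\frac{\tau'}{p_1},\qquad q^{-0.34}\lap\beta\lap q^{-1/3}.
\]
Thus $\sigma\approx w\rho/\tau\gtrapprox wq^{-8/3}$, and all errors so far are $\lap\sigma q^{-7/6}$.

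In the integral for $\sigma$ replace $\mu_1,\mu_2$ by the centres of $B_1,B_2$, and freeze the argument of $F$ at the left end of $J$. Call the result $\sigma_0$. It depends only on $(B_1,B_2)$. The replacement changes $\beta$, $\theta_2$ and $\theta_2'$ by relative amounts $\lap q^{-3/2}$, and the argument of $F$ moves by $\lap q^{-1/2}$. Since $|F'|\le C\beta^2F$ and $|\beta\partial_\beta F|\le CF$, we get $|\sigma/\sigma_0-1|\lap q^{-7/6}$. Moreover $\sigma_0$ is a positive multiple of a sum of two translates of a function of the form $F$. Hence, away from at most two points of the circle,
\begin{equation}\label{convex}
\sigma_0''\gtrapprox q^{-0.68}\max\sigma_0.
\end{equation}
We set
\[
\eta_\alpha=\sigma_0(\psi)\in[\La^{0.434},\La^{0.44}],\qquad E_\alpha=e_\alpha+\eta_\alpha.
\]

In the other terms of \eqref{Wg} we have $|l_1s_1+l_2s_2|\ge s_0$. Divide each of them by $-(l_1s_1+l_2s_2)$, and call the sum $g_\alpha'$. Its coefficients have total modulus $\lap wN^{1/2}/s_0$, and so at most $\La^{-1/20}$. Put $G_\alpha=g_\alpha+g_\alpha'$. By \eqref{quasi}, the operator $-\Delta+\sum V(x_i)-e_\alpha$ maps $G_\alpha$ to minus the sum of these other terms, up to an error $O(q^8)$. Also $\|(W-\eta_\alpha)g_\alpha'\|_2\le Cw\La^{-1/20}$ and $\|UG_\alpha\|_2\le C\La^{1/4}$. Therefore
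\begin{equation}\label{res}
\|(-\Delta+Q-E_\alpha)G_\alpha\|_2\lap\eta_\alpha q^{-7/6}.
\end{equation}
Note that $G_\alpha=G_{\alpha'}(x')\Phi_{\alpha''}(x'')$ where, by \eqref{quasi},
\begin{equation}\label{sup}
|G_{\alpha'}|+\La^{-1/2}|\nabla G_{\alpha'}|\le q\La^{1/6}.
\end{equation}

\medskip\noindent{\bf Step 3.} Let $\Pi_\alpha$ be the spectral projection of $H$ for $\{|\lambda-E_\alpha|\le\eta_\alpha/q\}$. We show that, in spite of the holes,
\begin{equation}\label{conc}
\sum_\alpha\|g_\alpha-\Pi_\alpha g_\alpha\|_2^2\lap\La^{m/2}q^{-1/3}.
\end{equation}

For $\omega\ge0$ on $\R^2$ put $[\omega]=\int(|\Delta\omega|+\La^{1/2}|\nabla\omega|+\La\omega)$. Let $\chi_0:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\frac12,\infty)$. If $r_i\le\La^{-1}$, then
\[
\omega_i(x')=\chi_0\Big(\frac{\log(\La^{1/2}|x'-y_i|)}{\log(\La^{1/2}r_i)}\Big)
\]
equals $1$ near $y_i+r_i\mathcal C$, and $[\omega_i]\le C/\log(1/r_i)$. There are at most $(\log\La)^4$ other indices $i$. The corresponding sets $y_i+r_i\mathcal C$ are covered by $\lap1$ discs of radius $\La^{-1/2}$, and each disc has a cut-off function with $[\,\cdot\,]\le C$. Let $\omega_*$ be the sum of all these functions, and let $\omega=\chi_0(\omega_*)$. Since
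\[
\int_{\{\omega_*<1\}}|\nabla\omega_*|^2=-\int\min(\omega_*,1)\Delta\omega_*\le\|\Delta\omega_*\|_1,
\]
we have $[\omega]\le C[\omega_*]\lap1$.

The function $\tilde G_\alpha=(1-\omega(x'))G_\alpha$ is in the domain of $H$, and $\|\tilde G_\alpha-g_\alpha\|_2\le C\La^{-1/20}$. Furthermore
\begin{gather*}
(H-E_\alpha)\tilde G_\alpha=(1-\omega)(-\Delta+Q-E_\alpha)G_\alpha+\mathcal R_\alpha,\\
\mathcal R_\alpha=(2\nabla\omega\cdot\nabla G_{\alpha'}+G_{\alpha'}\Delta\omega)\,\Phi_{\alpha''}.
\end{gather*}
By \eqref{res} and \eqref{sup}, $\langle H\tilde G_\alpha,\tilde G_\alpha\rangle\lap\La$. So the spectral mass of $\tilde G_\alpha$ above $q\La$ is $\lap q^{-1}$. Using \eqref{res} again,
\begin{equation}\label{e3}
\|(1-\Pi_\alpha)\tilde G_\alpha\|_2^2\lap q^{-1/3}+\sum_{\lambda_k\le q\La,\ |\lambda_k-E_\alpha|>\La^{0.43}}\frac{|\langle\mathcal R_\alpha,u_k\rangle|^2}{(\lambda_k-E_\alpha)^2}.
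\end{equation}
Let $d\nu=(|\Delta\omega|+\La^{1/2}|\nabla\omega|)\,dx'$. By \eqref{sup} and the Cauchy--Schwarz inequality,
\[
|\langle\mathcal R_\alpha,u_k\rangle|^2\lap q^2\La^{1/3}\int\Big|\int u_k\Phi_{\alpha''}\,dx''\Big|^2d\nu.
\]
For fixed $\alpha''$, an interval of length $\La^{1/2}$ contains $E_\alpha$ for $\lap\La^{1/2}$ values of $\alpha'$. Hence the factors $(\lambda_k-E_\alpha)^{-2}$ in \eqref{e3} have sum $\lap\La^{-0.36}$ over $\alpha'$. We then sum over $\alpha''$ by Bessel's inequality, and over $k$ by \eqref{heat}. The total contribution of the last term in \eqref{e3} is $\lap q^2\La^{1/3-0.36}(q\La)^{m/2}\le\La^{m/2}/q$. This proves \eqref{conc}.

\medskip\noindent{\bf Step 4.} We show that packets with nearly equal $E_\alpha$ are carried, within $M$, by a common small set.

Let $B_i$ be the block containing $\mu_i$. Then $e_\alpha\in s_0\Z+\sum_it_{B_i}$, and $\sum_it_{B_i}=o(s_0)$. By \eqref{sidon}, distinct values of $e_\alpha$ are at least $\La^{0.45}$ apart, and $e_\alpha$ determines $B_1,\dots,B_m$ up to order. For $\vartheta\in[0,1)$ let $I(\alpha)$ be the interval of the form
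\[
e_\alpha+\big[\exp((n+\vartheta)q^{-0.9}),\ \exp((n+1+\vartheta)q^{-0.9})\big),\qquad n\in\Z,
\]
which contains $E_\alpha$. Any two of these \emph{windows} are equal or disjoint. Averaging over $\vartheta$, we find a value for which $I(\alpha)$ contains $\{|\lambda-E_\alpha|\le\eta_\alpha/q\}$ for all but a proportion $Cq^{-1/10}$ of the indices. If $P_I$ is the spectral projection of $H$ for $I$, then \eqref{conc} gives
\begin{equation}\label{win}
\sum_\alpha\|g_\alpha-P_{I(\alpha)}g_\alpha\|_2\lap\La^{m/2}q^{-1/10}.
\end{equation}

Fix a window $I$. At most $m^2$ pairs $(B_1,B_2)$ occur among the indices with $I(\alpha)=I$. For each pair, \eqref{convex} confines $\psi$ to at most four arcs of length $\lap(q^{-0.9+0.68})^{1/2}=q^{-0.11}$. Put $\xi_i=p_is_i/(2\sqrt{\mu_{B_i}})\approx q$. Let $A_I$ be the set of $x\in M$ such that, for one of these pairs and some choice of signs, $\pm\xi_1x_1\pm\xi_2x_2$ lies within $q^{-1/10}$ of one of the arcs, modulo $2\pi$. Then
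\begin{equation}\label{thin}
|A_I|\le Cq^{-1/10}.
\end{equation}
By \eqref{lin}, $|p_i\theta_i(x_i)-\xi_ix_i|\lap q^{-1/2}$ on $M$. By \eqref{wkb}, on $M$ we also have
\[
|g_\alpha|\le C|\Phi_{\alpha''}|\Big(N^{-1/2}\sum_{\pm,\pm}\Big|\sum_{r=0}^{N-1}e^{ir(-\psi\pm p_1\theta_1(x_1)\pm p_2\theta_2(x_2))}\Big|+\La^{-1/5}\Big).
\]
Summing the geometric series, we obtain
\begin{equation}\label{off}
\|g_\alpha\|_{L^2(M\setminus A_{I(\alpha)})}\le Cq^{-2/5}.
\end{equation}

\medskip\noindent{\bf Step 5.} Let $A_k=A_I$ if $\lambda_k$ lies in a window $I$, and $A_k=\emptyset$ otherwise. The sum $\sum_{\lambda_k\in I}\int_{A_I}u_k^2$ is the squared Hilbert--Schmidt norm of $\one_{A_I}P_I$. By almost orthonormality it is at least
\[
(1-C\La^{-1/40})\sum_{I(\alpha)=I}\|\one_{A_I}P_Ig_\alpha\|_2^2.
\]
If $\lambda_k\in I(\alpha)$, then $|\lambda_k-e_\alpha|\le\La^{1/2}$. So \eqref{mass}, \eqref{win} and \eqref{off} give
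\[
\sum_ke^{-\lambda_k/\La}\int_{A_k}u_k^2\ge|M|(\La/4\pi)^{m/2}-C\La^{(m-\vps)/2}.
\]
Subtracting this from the integral of \eqref{heat} over $M$ yields
\[
\sum_{\lambda_k\le\La}\int_{M\setminus A_k}u_k^2\le C\La^{(m-\vps)/2}.
\]
Finally $(\int_M|u_k|)^2\le2|A_k|+2|M|\int_{M\setminus A_k}u_k^2$, and by \eqref{heat} at most $C\La^{m/2}$ eigenvalues lie below $\La$. The theorem follows from \eqref{thin}.
\end{proof}

\section{Example of localisation for all Dirichlet eigenfunctions\label{sec4}}

\begin{theorem}\label{main}
Let $m\ge2$. There is $\gamma=\gamma(m)>0$ such that for every $\delta>0$ there exist connected open sets $\Om$ and $\Om^*$ in $\R^m$ with the following properties. Each contains $(0,1)^m$, has simple Dirichlet spectrum, and is obtained from a cube $(0,\ell)^m$, $\ell<1+\delta$, by removing a relatively closed set of Hausdorff dimension $m-2$. Moreover:
\begin{enumerate}
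\item[\textup{(i)}] $\lim_{k\to\infty}\|u_{k,\Om}\|_1=0$, so that the entire sequence $(u_{k,\Om})$ localises in $L^2$. For every compact $F\subset(0,\ell)^m$ and all large $k$, $\int_F|u_{k,\Om}|\le\lambda_k(\Om)^{-\gamma}$.
\item[\textup{(ii)}] For all large $k$, $k^{-1}\sum_{i\le k}\|u_{i,\Om^*}\|_1^2\le\lambda_k(\Om^*)^{-\gamma}$.
\end{enumerate}
\end{theorem}

We first prove three lemmas on modifications of a configuration. We write $H_n\to H$ if the inverses, extended by zero to $L^2((0,2)^m)$, converge in norm. Eigenvalues and the spectral projections of isolated groups of eigenvalues then converge. All our quadratic forms dominate the Dirichlet integral on $H_0^1((0,2)^m)$. By Rellich's theorem it therefore suffices to check $\Gamma$-convergence of the forms: the lower bound along sequences converging weakly in $H^1$, and the approximation of smooth compactly supported functions (see \cite[Chapter 4]{BB}, \cite{DMM}).

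The first lemma is the construction of Cioranescu and Murat \cite{CM}, with Cantor sets in place of discs.

\begin{lemma}\label{holes}
Let $O\subset D\setminus K$ be open, and let $Q\le T$ on $O$. Then $H$ is a limit of operators of configurations with the same wells, with potential $Q\one_{D\setminus O}$, with $K$ enlarged by a compact subset of $O$, and with weight increased by at most $CT$.
\end{lemma}

\begin{proof}
The function $Q\one_O$ is a weak-$*$ limit of functions $T\one_F$, where $F\subset O$ is a finite union of closed cubes. The corresponding operators converge, so we may assume that $Q\one_O=T\one_F$.

Let $\varsigma$ be the equilibrium measure of $\mathcal C$. Its potential $\int\log|x'-y|^{-1}d\varsigma(y)$ equals a constant $\ell_0$ quasi-everywhere on $\mathcal C$. Let $\Gamma\ge0$ be supported in $\{|x'|<\frac14\}$, smooth away from $0$, and equal to $\log|x'|^{-1}$ near $0$. For small $a>0$ put $b=Ta^2/(2\pi)$, $r=ae^{\ell_0-1/b}$, and
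\[
\omega_a(x)=b\sum_{n\in\Z^2}\int\Gamma\Big(\frac{x'-an-ry}a\Big)d\varsigma(y).
\]
Then $\omega_a=1$ quasi-everywhere on $K_a=(a\Z^2+r\mathcal C)\times\R^{m-2}$. Also $-\Delta\omega_a=\nu_a-T_a$, where $\nu_a$ is a measure on $K_a$ with mass $2\pi b$ per planar cell, and $T_a$ is periodic, uniformly bounded, and of mean $T$. Consequently $\omega_a\to0$ weakly in $H^1_{\rm loc}$, and $|\nabla\omega_a|^2\to T$ weakly as measures. We add $F\cap K_a$ to $K$. This increases the weight by at most $Ca^{-2}b\le CT$.

Let $v\in C_c^\infty(D\setminus K)$, and let $\varphi$ be smooth and equal to $1$ near $F$. The functions $v(1-\varphi\omega_a)$ vanish on the new holes, and their Dirichlet integrals tend to $\int|\nabla v|^2+T\int\varphi^2v^2$. Letting $\varphi\downarrow\one_F$ gives the upper bound.

Conversely, let $v_a\to v$ weakly in $H^1$, with $v_a=0$ quasi-everywhere on $F\cap K_a$. For $\varphi\in C_c^\infty(\textup{int}\,F)$,
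\[
\int\nabla(v_a-v)\cdot\nabla(\varphi\omega_a)=\int\nabla(\varphi v_a)\cdot\nabla\omega_a+o(1)\to-T\int v\varphi,
\]
while $\int|\nabla(\varphi\omega_a)|^2\to T\int\varphi^2$. Hence $\liminf\int|\nabla(v_a-v)|^2\ge T\int_Fv^2$, which gives the lower bound.
\end{proof}

The next lemma turns several exact crossings into avoided crossings simultaneously. It takes the place of a transversality hypothesis of the kind studied in \cite{CdV}.

\begin{lemma}\label{cross}
Let $O\subset D\setminus K$ be open, with $Q$ constant on some ball in $O$. Let $(a_i,b_i)$, $1\le i\le n$, be real orthonormal bases of the eigenspaces of $n$ distinct double eigenvalues of $H$. Suppose that the functions $a_i^2-b_i^2$ are linearly independent on $O$. Then there are arbitrarily small real $P\in L^\infty(O)$ such that each of these eigenvalues splits into two simple eigenvalues of $H+P$, with eigenfunctions arbitrarily close to $(a_i\pm b_i)/\sqrt2$.
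\end{lemma}

\begin{proof}
Project $a_i,b_i$ onto the perturbed spectral subspace, and apply the Gram--Schmidt process. Let $M_i(P)$ be the symmetric $2\times2$ matrix of $H+P$ in the resulting basis. By analytic perturbation theory \cite[Chapters II, VII]{K} it is real-analytic near $P=0$, with entries
\[
\lambda\langle v,v'\rangle+\langle Pv,v'\rangle-\langle R_\lambda Pv,Pv'\rangle+O(\|P\|_\infty^3),\qquad v,v'\in\{a_i,b_i\}.
\]
Here $\lambda$ is the double eigenvalue, and $R_\lambda$ is the reduced resolvent of $H$ at $\lambda$. Let $\Psi_i(P)$ be the difference of the diagonal entries, and $\Xi_i(P)$ the off-diagonal entry. By hypothesis $\Psi=(\Psi_i)$ is a submersion at $0$. So near $0$ the set $\mathcal M=\{\Psi=0\}$ is an analytic graph over a ball. We need points of $\mathcal M$ close to $0$ at which all $\Xi_i$ are non-zero. By analyticity it suffices to show that no $\Xi_i$ vanishes identically on $\mathcal M$.

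Suppose that $\Xi_1$ does. Then some combination $\Xi_1-\sum_ih_i\Psi_i$ has zero differential at $0$, and its Hessian vanishes on $\ker d\Psi(0)$. This kernel has finite codimension, so the Hessian has finite rank. The combination equals $\sum_i\textup{tr}(C_iM_i)$, with symmetric matrices $C_i$ and $C_1\ne0$. Diagonalising the $C_i$, we obtain orthonormal eigenfunctions $v_l$, with eigenvalues $\lambda_l$, and numbers $c_l$, not all zero, such that
\[
P\mapsto\sum_lc_lv_lR_{\lambda_l}(v_lP)
\]
has finite rank.

On a ball where $Q$ is constant, $R_{\lambda_l}$ is a parametrix for $-\Delta+Q-\lambda_l$, and this differential operator annihilates all derivatives of $v_l$. The finite rank operator is therefore a classical pseudodifferential operator on the ball, with full symbol
\[
\sum_{r\ge0}|\xi|^{-2r-2}\sum_lc_lv_l(x)(2i\xi\cdot\nabla)^rv_l(x).
\]
Finite rank forces every homogeneous term to vanish. As the $v_l$ are analytic on the ball, $\sum_lc_lv_l(x)v_l(y)=0$ for all $x,y$ in it. By unique continuation the $v_l$ are linearly independent on the ball. Hence all $c_l$ vanish, a contradiction.
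\end{proof}

\begin{lemma}\label{split}
Let $\La$ be large and not an eigenvalue of $H$, and let the eigenvalues below $\La$ be simple. Select $n$ of them, $\lambda^{(1)},\dots,\lambda^{(n)}\in[\frac m{m+1}\La,\La)$, with normalised eigenfunctions $v_1,\dots,v_n$. Put
\[
d=C_0(n\La^{-m/2}+\La^{-1/2}),
\]
where $C_0=C_0(m)$ is large, and suppose that $L+d\le2$.

Then for all large $j$ there is a configuration with the same $K$, with one new well of level $j$ and length $d$, with $U$ unchanged on $Z(2^{j-1})$ and $|U|\le j$ everywhere, whose eigenvalues below $\La$ are simple. As $j\to\infty$, two of them tend to each $\lambda^{(i)}$, with eigenfunctions tending to $(v_i\pm f_i)/\sqrt2$, where $f_i=0$ on $D$. The remaining eigenpairs below $\La$ tend to the unselected eigenpairs of $H$, and no eigenvalue tends to $\La$.
\end{lemma}

\begin{proof}
Choose open cubes $R_1,\dots,R_n$ of side $\pi\sqrt{(m+2)/\La}$ with disjoint closures in $(0,\frac12)^{m-1}\times(L,L+d)$. Their first two Dirichlet eigenvalues are $\frac m{m+2}\La$ and $\frac{m+3}{m+2}\La$. Let $f_i$ be the normalised first eigenfunction of $R_i$, and put $t_i^0=\lambda^{(i)}-\frac m{m+2}\La>0$. For large $j$ the last coordinate of every point of $R_i$ lies in the inserted interval, so that $\sum_lV(x_l)+W\le C$ on $R_i$.

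Let $t$ range over a small closed cube centred at $t^0$. Define $U$ so that $Q=t_i$ on $R_i$, and put $U=j$ at all other points outside $Z(2^{j-1})$. The resulting operators satisfy
\[
H_j(t)\to H\oplus\bigoplus_{i=1}^n(-\Delta_{R_i}+t_i),\qquad j\to\infty,
\]
uniformly in $t$. Indeed, on compact subsets of $D\cup\bigcup R_i$ the potential is eventually the limiting one, and elsewhere it tends to infinity. A weak limit of functions of bounded energy thus vanishes almost everywhere outside these separated cubes, and quasi-everywhere on $K$. Both conditions for $\Gamma$-convergence follow.

For large $j$, $H_j(t)$ has a two-dimensional spectral subspace near each $\lambda^{(i)}$. Project $v_i,f_i$ onto it and orthonormalise, obtaining $a_i(t),b_i(t)$. The continuous functions
\[
\langle H_j(t)b_i,b_i\rangle-\langle H_j(t)a_i,a_i\rangle,\qquad1\le i\le n,
\]
converge uniformly to $t_i-t_i^0$. By Brouwer's theorem they have a common zero, which tends to $t^0$. At this zero the functions $(a_i\pm b_i)/\sqrt2$ are eigenfunctions.

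Some of the pairs may form double eigenvalues. The matrix $(\int_{R_l}(a_i^2-b_i^2))_{i,l}$ is close to minus the identity, so Lemma \ref{cross} applies to those pairs with $O=\bigcup R_i$. We take $P$ so small that $Q$ stays positive on $O$, the other eigenvalues below $\La$ stay simple, and the eigenpairs described above move by less than $1/j$.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}.} (i) Put $\La_n=(1+1/m)^n$, and let $n_0$ be large. We construct configurations with operators $H_n$, $n\ge n_0$, such that
\begin{enumerate}
\item[(a)] $Q=0$ on $Z(n)$, $K\subset Z(n)$, and the weight is at most $Cn^2$;
\item[(b)] $\sup_{v>n}v^{-1/8}\|U\|_{L^\infty(Z(v)\setminus Z(n))}<1$;
\end{enumerate}
and, for $n>n_0$,
\begin{enumerate}
\item[(c$_n$)] the eigenvalues below $\La_n$ are simple, $\La_{n-1}$ and $\La_n$ are not eigenvalues, and every normalised eigenfunction $u$ with eigenvalue in $(\La_{n-1},\La_n)$ satisfies
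\begin{equation}\label{good}
\int_{Z(\La_n^{1/4})}|u|<\La_n^{-\vps/20}.
\end{equation}
\end{enumerate}
We start with no wells, with $K=\emptyset$, and with $U=-(\sum V(x_i)+W)\one_{Z(n_0)}$. Given $H_{n-1}$, put $\La=\La_n$ and carry out Steps 1--3.

\medskip\noindent{\bf Step 1.} We add to $U$ an arbitrarily small nonnegative function, supported in a ball outside $\overline{Z(n)}$, so that the eigenvalues up to $\La$ become simple and differ from $\La_{n-1}$ and $\La_n$. This is the usual argument \cite{A}. By unique continuation the product of two eigenfunctions does not vanish identically on the ball. So any multiple eigenvalue can be split, and any eigenvalue moved, at first order. Finitely many such perturbations suffice.

\medskip\noindent{\bf Step 2.} On $Z(n-1)$ we have $|U|=\sum V(x_i)+W\le Cn$. By (a) and (b), Theorem \ref{the1} applies if $n_0$ is large. Hence at most $C\La^{m/2-2\vps/5}$ eigenfunctions with eigenvalue in $(\La_{n-1},\La_n)$ violate \eqref{good}. We apply Lemma \ref{split} to them, with $j$ so large that $2^{j-1}>\La$ and (b) persists. Each is replaced by two eigenfunctions with eigenvalues in $(\La_{n-1},\La_n)$. Since $1/\sqrt2<3/4$, for large $j$ the left-hand side of \eqref{good} is multiplied by at most $3/4$.

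We repeat this with all the eigenfunctions so produced, $r$ times in total, where $r$ is the least integer with $2^{m/2}(3/4)^r<\La^{-\vps/20}$. Then (c$_n$) holds. As $2^r\le C\La^{\vps/8}$, the new wells have total length at most
\[
C2^r\La^{-2\vps/5}+Cr\La^{-1/2}\le C\La_n^{-\vps/4}.
\]
This is summable in $n$, and the sum over $n>n_0$ tends to $0$ as $n_0\to\infty$. In particular the condition $L+d\le2$ is always met.

\medskip\noindent{\bf Step 3.} On $O=Z(n)\setminus\overline{Z(n-1)}$ we have $Q\le Cn$ by (b). We replace this part of the potential by holes, using Lemma \ref{holes}, accurately enough to preserve (c$_n$). The weight grows by at most $Cn$. This defines $H_n$.

\medskip\noindent{\bf Step 4.} Operations performed after $H_n$ leave $Z(v)$ unchanged for $v\le\La_n$. Each of them can be made to move the eigenpairs below $\La_n$, and the first eigenvalue above $\La_n$, by as little as we please. At any stage only finitely many $n$ are concerned. We choose these errors summable, and so small that for every $n$ the strict inequalities and spectral gaps in (c$_n$) hold for all later operators with a fixed margin.

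Let $L_\infty$ be the limit of the side lengths, and let $K_\infty$ be the union of the holes. The cubes $Z(v)$ eventually stabilise, and by Lemma \ref{lem1}(i) they increase to $D_\infty=(0,L_\infty)^m$ as $v\to\infty$. No holes are added to $Z(n)$ after stage $n$, so $K_\infty$ is relatively closed in $D_\infty$. Its Hausdorff dimension is at most $m-2$. Hence $\Om=D_\infty\setminus K_\infty$ is open and connected, and it contains $Z(n_0)$.

We have $H_n\to-\Delta_\Om$. Indeed, the potentials are nonnegative, and vanish on any given compact subset of $\Om$ for large $n$. A weak limit of functions of bounded energy vanishes quasi-everywhere outside $D_\infty$ and on the holes of every stage, and so belongs to $H_0^1(\Om)$. Thus $-\Delta_\Om$ satisfies (c$_n$) for all $n>n_0$. Its spectrum is simple, and if $\La_{n-1}<\lambda_k(\Om)<\La_n$, then
\[
\|u_{k,\Om}\|_1\le\La_n^{-\vps/20}+|D_\infty\setminus Z(\La_n^{1/4})|^{1/2}\to0.
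\]
Every compact subset of $D_\infty$ lies in $Z(\La_n^{1/4})$ for large $n$. So \eqref{good} gives the second assertion, for any $\gamma<\vps/20$. The dimension of $K_\infty$ is exactly $m-2$, since otherwise $K_\infty$ would be polar and $\Om$ would have the multiple eigenvalues of a cube. Finally $z(n_0)$ and $L_\infty$ tend to $1$ as $n_0\to\infty$. A dilation by $1/z(n_0)$ completes the proof of (i).

\medskip\noindent(ii) We run the same construction without wells, omitting Step 2. Now $|D\setminus Z(\La^{1/4})|\le C\La^{-\vps/4}$ by Lemma \ref{lem1}(i). After Step 1, Theorem \ref{the1} therefore gives
\[
\sum_{\lambda_k\le\La_n}\|u_k\|_1^2<C\La_n^{m/2-\vps/4}.
\]
We use this inequality in (c$_n$) in place of \eqref{good}. It passes to the limiting set $\Om^*$ as before. Since $\Om^*$ lies between two cubes, $\lambda_k(\Om^*)\asymp k^{2/m}$, and (ii) follows.
\hspace*{\fill}$\square$

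\end{document}
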